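\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\DeclareMathOperator{\Real}{Re}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Pinched K\"ahler metrics and the maximum principle]{Negatively pinched K\"ahler metrics on convex domains and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bracci, Gaussier and Zimmer proved that if a convex domain carries a complete K\"ahler metric whose holomorphic bisectional curvature is negatively pinched off a compact set, then its boundary contains no analytic disk and, when smooth, has finite type. We give a short proof, which uses only the Schwarz lemmas of Ahlfors and Yau and the maximum principle in a disk. The same argument recovers their characterization of strong pseudoconvexity, with an explicit pinching constant that is independent of the dimension.
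\end{abstract}

\maketitle

\section{Introduction}

For a K\"ahler metric $g$ with curvature tensor $R$ and non-zero tangent vectors $v,w$ at the same point, we write
\[
B(g)(v,w)=\frac{R(v,Jv,w,Jw)}{g(v,v)\,g(w,w)} \quad\text{and}\quad H(g)(v)=B(g)(v,v)
\]
for the \emph{holomorphic bisectional curvature} and the \emph{holomorphic sectional curvature}. With our conventions $H(g)$ is the Gauss curvature in complex dimension one. We call $B(g)$ \emph{negatively pinched} on a set if $-a\le B(g)\le -b$ there, for some constants $a,b>0$. The basic obstruction to this condition was found by P. Yang.

\begin{theorem}[P. Yang \cite{Yan76}]
On a polydisk of dimension at least two, no complete K\"ahler metric has negatively pinched holomorphic bisectional curvature.
\end{theorem}

Extensions to products and related manifolds can be found in \cite{SZ08,Zhe94}. F. Bracci, H. Gaussier and A. Zimmer showed that on a convex domain the obstruction can be read off from the boundary.

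To state their result, let $\Omega\subset\Cb^d$ have smooth boundary, with local defining function $\varrho$ near $\xi\in\partial\Omega$. Write $\nu(f)$ for the vanishing order of $f-f(0)$ at $0$. The \emph{type} of $\partial \Omega$ at $\xi$, in the sense of D'Angelo \cite{Dan82}, is the supremum of $\nu(\varrho\circ f)/\nu(f)$ over all non-constant holomorphic germs $f:(\Cb,0)\to(\Cb^d,\xi)$.

\begin{theorem}[{\cite[Theorem 1.2]{BGZ24}}]\label{thm:main}
Suppose that $d\ge2$, that $\Omega\subset\Cb^d$ is a convex domain, and that $g$ is a complete K\"ahler metric on $\Omega$. Assume that $-a\le B(g)\le -b<0$ on $\Omega\setminus K$, where $K\subset \Omega$ is compact. Then:
\begin{enumerate}
\item no complex affine line lies in $\Omega$,
\item no complex subvariety of positive dimension lies in $\partial\Omega$, and
\item if $\partial\Omega$ is $C^\infty$ smooth, then its type is finite at every point.
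\end{enumerate}
\end{theorem}

\begin{rem} \
\begin{enumerate}
\item The domain may be unbounded, and its boundary is assumed smooth only in part (3).
\item The condition $d\ge 2$ is implicit in \cite{BGZ24}. When $d=1$ all three assertions are trivial, except that part (1) fails for $\Omega=\Cb$. Indeed, $\Cb$ has a complete metric equal to $\abs{dz}^2/(\abs{z}\log\abs{z})^2$ for $\abs z\ge2$, and this has curvature $-1$ there.
\item The lower curvature bound cannot be dropped: K. Broder and H. Gaussier \cite{BG26} constructed complete K\"ahler metrics on polydisks with $B(g)\le-1$.
\end{enumerate}
\end{rem}

The proof in \cite{BGZ24}, which is the only one we know, rescales $\Omega$ by affine maps until the limit has a slice biholomorphic to the bidisk. This step draws on work of Frankel, Fu--Straube and Zimmer. To carry the metric to the limit, the authors smooth it by the Ricci flow, using estimates of Shi and Kapovitch, and apply the quasi-coordinates of Wu and Yau. They conclude with a theorem of F. Zheng \cite{Zhe94} and a comparison of the K\"ahler--Einstein and Kobayashi metrics.

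The purpose of this paper is to prove Theorem~\ref{thm:main} without any of these tools. We take no limits of domains or metrics, and work with the given metric on one affine disk at a time. The outcome is a doubling inequality for the rate at which a complex line moves away from $\Omega$. Parts (2) and (3) both follow from it.

Keeping track of the constants also gives the second result of \cite{BGZ24}. There the constant $\epsilon$ comes from a compactness argument and is allowed to depend on $d$.

\begin{theorem}[{cf. \cite[Theorem 1.4]{BGZ24}}]\label{thm:spc}
Let $\alpha\in(0,1)$, $c>0$, $d\ge2$ and $\epsilon=128^{-1-2/\alpha}$. A bounded convex domain in $\Cb^d$ with $C^{2,\alpha}$ boundary is strongly pseudoconvex exactly when it carries a complete K\"ahler metric $g$ with $\abs{H(g)+c}\le c\,\epsilon$ off a compact set.
\end{theorem}

Several ingredients are borrowed. It is Yang's idea \cite{Yan76} to play the subharmonicity of the length of a constant vector field against the Schwarz lemma. The use of the two Schwarz lemmas on a convex domain, and the proof of part (1), are as in \cite{BGZ24}. That complex lines detect the type of a convex boundary is due to J. McNeal \cite{McN92}, with an elementary proof by H. Boas and E. Straube \cite{BS92}. We obtain the form we need from the classical averaging device for bounding Taylor coefficients of maps into convex sets. Power estimates similar to Theorem~\ref{thm:growth} were derived from Gromov hyperbolicity in \cite{Zim22}, and the exponent $2+\alpha$ serves as an obstruction in \cite{Zim19}. The new points are Proposition~\ref{prop:osc} and its use in Lemma~\ref{lem:doubling}.

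Section~\ref{sec:outline} states the two main steps and Section~\ref{sec:prel} recalls the classical facts we use. The steps are carried out in Sections~\ref{sec:disks} and~\ref{sec:doubling}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Section~\ref{sec:spc} and the appendix concern only Theorem~\ref{thm:spc}.

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

Let $\Db$ be the unit disk and $\Bb_d$ the unit ball. We write $\norm{v}$ for the Euclidean norm of $v\in\Cb^d$ and
\[
\ell(z;v):=\sqrt{g(z)(v,v)}
\]
for its $g$-length at $z\in\Omega$. Completeness and the lower curvature bound serve only to give a constant $A>0$ such that, for $z\in\Omega$,
\begin{equation}\label{eq:lower}
\abs{dh(v)}\le A\,h(z)\,\ell(z;v)
\end{equation}
for all $v\in\Cb^d$ and all real affine functions $h$ that are positive on $\Omega$.

The first step shows that on a disk touching the boundary, the length of every non-zero constant vector field must vary by a definite factor.

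\begin{proposition}\label{prop:osc}
Suppose that $g$ is a K\"ahler metric on a convex domain $\Omega\subset \Cb^d$, and that $\varphi:\Cb\to\Cb^d$ is a complex affine map with $\varphi(\Db)\subset\Omega$ and $\varphi(\partial\Db)\cap\partial\Omega\ne\emptyset$. Assume that $B(g)\le-b<0$ and \eqref{eq:lower} hold at each point of $\varphi(\Db)$. Then for all $v\ne0$ and $s\in(0,1)$,
\[
\min_{\abs\zeta\le s}\ell(\varphi(\zeta);v)\le(1-s^2)^{b/(4A^2)}\max_{\abs\zeta\le s}\ell(\varphi(\zeta);v).
\]
\end{proposition}

Along a disk that runs almost parallel to the boundary, on the other hand, the length of a transversal vector varies only by a bounded factor. To make this precise, translate and dilate so that $\Bb_d\subset\Omega$, and let
\[
\mu(z):=\inf\{t>0: z\in t\,\Omega\}
\]
be the Minkowski functional. For a fixed $\xi\in\partial\Omega$ and for $w\ne0$, $r\ge0$, define
\[
M_w(r):=\max_{\abs\zeta\le r}\mu(\xi+\zeta w)-1 .
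\]
The second step is a lower bound for this function.

\begin{theorem}\label{thm:growth}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that $\Bb_d\subset\Omega$ and $\xi\in\partial\Omega$. Then there is $N>0$ with the following property: for each $w\neq0$ there is $c_w>0$ such that $M_w(r)\ge c_w r^N$ for all small $r>0$.
\end{theorem}

Jensen's inequality then transfers this bound from lines to holomorphic curves, which gives parts (2) and (3).

\section{Preliminaries}\label{sec:prel}

Let $\Omega\subset\Cb^d$ be a convex domain and let $\delta_\Omega(z)$ be the Euclidean distance from $z$ to $\partial\Omega$. Every $\xi\in\partial\Omega$ has a \emph{supporting function}, that is, a real affine function $h$ with $h(\xi)=0$ and $h>0$ on $\Omega$. When $\Bb_d\subset\Omega$, the function $\mu$ is convex, positively homogeneous and $1$-Lipschitz, with $\Omega=\{\mu<1\}$ and $\partial\Omega=\{\mu=1\}$. Hence
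\begin{equation}\label{eq:mu}
\abs{\mu(z)-1}\le\delta_\Omega(z)\quad\text{for all } z\in\Cb^d.
\end{equation}

Let $g$ be a K\"ahler metric on $\Omega$, let $v,w\ne0$, and let $\Delta$ be the Euclidean Laplacian in $\zeta\in\Cb$. Regard $v$ as a constant holomorphic vector field, and let $v'$ be the component of $\nabla_wv$ that is $g$-orthogonal to $\Cb v$. The standard curvature formula for a holomorphic section gives, at $z=p+\zeta w$,
\begin{equation}\label{eq:curv}
\begin{aligned}
\Delta\log\ell(z;v)&=-B(g)(v,w)\,\ell(z;w)^2+2\,\frac{\ell(z;v')^2}{\ell(z;v)^2}\\
&\ge-B(g)(v,w)\,\ell(z;w)^2.
\end{aligned}
\end{equation}

\begin{theorem}[L. Ahlfors \cite{Ahl38}]
If $\lambda$ is smooth and positive on $\{\abs\zeta<\rho\}$ and $\Delta\log\lambda\ge b\lambda^2$ with $b>0$, then $\lambda(\zeta)\le 2\rho/\big(\sqrt b\,(\rho^2-\abs\zeta^2)\big)$.
\end{theorem}

Combine this with \eqref{eq:curv} for $w=v$. If the disk $\{p+\zeta v:\abs\zeta<\rho\}$ lies in $\Omega$ and $H(g)\le-b$ on it, we obtain
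\begin{equation}\label{eq:upper}
\ell(p+\zeta v;v)\le\frac{2\rho}{\sqrt b\,(\rho^2-\abs\zeta^2)}.
\end{equation}

\begin{theorem}[{S.T. Yau \cite[Theorem 2]{Yau78}}]
Suppose that $(X,g)$ is a complete K\"ahler manifold with Ricci curvature bounded below. Then there is $A>0$ such that every holomorphic function $L$ on $X$ with $\Real L>0$ satisfies $\abs{dL(v)}\le A\,(\Real L)\sqrt{g(v,v)}$ for all tangent vectors $v$.
\end{theorem}

In the setting of Theorem~\ref{thm:main}, the Ricci curvature is bounded off $K$, being a sum of $d$ bisectional curvatures. It is bounded on $K$ by compactness. Every real affine function is the real part of a complex affine one, so \eqref{eq:lower} holds on all of $\Omega$.

\section{Disks touching the boundary: Proof of Proposition~\ref{prop:osc}}\label{sec:disks}

After rotating $\zeta$ we may assume that $\varphi(1)\in\partial\Omega$. Let $h$ be a supporting function at this point. Then $h\circ\varphi$ is real affine, positive on $\Db$ and zero at $1$. So, after multiplying $h$ by a constant,
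\[
h(\varphi(\zeta))=1-\Real\zeta.
\]
In particular $dh(w)=-1$ for $w:=\varphi'$. Put $u(\zeta):=\log\ell(\varphi(\zeta);v)$ and $\beta:=b/A^2$. By \eqref{eq:curv} and \eqref{eq:lower},
\[
\Delta u\ge b\,\ell(\varphi(\zeta);w)^2\ge\frac{\beta}{(1-\Real\zeta)^2}=-\beta\,\Delta\log(1-\Real\zeta)
\]
on $\Db$. Hence, with $\tau:=\sqrt{1-s^2}$, the function
\[
U(\zeta):=u(\zeta)+\beta\log\frac{2(1+\tau)(1-\Real\zeta)}{\abs{1+\tau-\zeta}^2}
\]
is subharmonic on $\Db$. Since $(1+\tau)^2+s^2=2(1+\tau)$, the fraction equals $1$ on the circle $\abs\zeta=s$. Also $0<1-\tau<1-\tau^2<s$. The maximum principle therefore gives
\[
u(1-\tau)+\beta\log\frac{1+\tau}{2\tau}=U(1-\tau)\le\max_{\abs\zeta=s}u .
\]
Finally $2\tau/(1+\tau)\le\sqrt\tau=(1-s^2)^{1/4}$, and exponentiating proves the proposition. \qed

\section{A doubling inequality: Proof of Theorem~\ref{thm:growth}}\label{sec:doubling}

In this section $\Omega$, $g$ and $K$ are as in Theorem~\ref{thm:main}. We begin with part (1) of that theorem.

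\begin{lemma}\label{lem:lines}
No complex affine line lies in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $\Omega$ contains a line with direction $v$. Being open and convex, $\Omega$ then contains $p+\Cb v$ for every $p\in\Omega$. The image of $\Omega$ in $\Cb^d/\Cb v\cong\Cb^{d-1}$ is open and non-empty, so it is not equal to the compact image of $K$. Thus one of these lines $p+\Cb v$ misses $K$. Letting $\rho\to\infty$ in \eqref{eq:upper} gives $\ell(p;v)=0$, which is absurd.
\end{proof}

Now assume that $\Bb_d\subset\Omega$. Fix $\xi\in\partial\Omega$ and a supporting function $h$ at $\xi$ with $h(0)=1$, so that $dh(\xi)=-1$. Given $w\ne0$, write $M=M_w$. This function is continuous, non-decreasing and convex, and $M(0)=0$. In particular $M(sr)\le sM(r)$ for $0<s<1$.

Whenever $t:=M(r)>0$, we consider the affine map
\begin{equation}\label{eq:disk}
\varphi(\zeta):=\frac{\xi+r\zeta w}{1+t}.
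\end{equation}
For $\abs\zeta\le s<1$, the homogeneity of $\mu$ and \eqref{eq:mu} give
\begin{equation}\label{eq:depth}
\delta_\Omega(\varphi(\zeta))\ge1-\mu(\varphi(\zeta))\ge\frac{t-M(sr)}{1+t}>0 .
\end{equation}
So $\varphi(\Db)\subset\Omega$. The maximum of $\mu\circ\varphi$ on $\overline\Db$ is $1$, so $\varphi(\partial\Db)$ meets $\partial\Omega$.

\begin{lemma}\label{lem:doubling}
There exist $t_0>0$ and $s\in(0,1)$, independent of $w$, such that
\[
M(sr)\ge\tfrac12M(r)\quad\text{whenever}\quad 0<M(r)\le t_0 .
\]
\end{lemma}

\begin{proof}
Choose $t_0>0$ with $h\ge4t_0$ on $K$, and suppose that $0<t=M(r)\le t_0$. An affine function that is positive on a centrally symmetric set is smaller there than twice its value at the center. Since $h(\varphi(0))=t/(1+t)$, it follows that
\[
h(z)<\frac{2t}{1+t}\quad\text{for } z\in\varphi(\Db).
\]
For the same reason, $h<4t$ on the Euclidean ball of radius $\delta_\Omega(z)$ about such a point $z$. This ball therefore misses $K$.

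Let $s\in(0,1)$ and $z=\varphi(\zeta)$ with $\abs\zeta\le s$. Apply \eqref{eq:lower} with $v=\xi$, and apply \eqref{eq:upper} at the center of the disk given by $p=z$, $v=\xi$ and $\rho=\delta_\Omega(z)/\norm\xi$. Together with \eqref{eq:depth}, these give
\[
\frac{1+t}{2At}\le\frac1{A\,h(z)}\le\ell(z;\xi)\le\frac{2\norm\xi}{\sqrt b\,\delta_\Omega(z)}\le\frac{2\norm\xi(1+t)}{\sqrt b\,(t-M(sr))}.
\]
Inserting the two outer bounds in Proposition~\ref{prop:osc}, with $v=\xi$, we get
\[
1-\frac{M(sr)}{M(r)}\le\frac{4A\norm\xi}{\sqrt b}\,(1-s^2)^{b/(4A^2)} .
\]
It remains to fix $s$ so close to $1$ that the right-hand side is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
If $M$ vanished identically, then $\mu\le1/2$ would hold on the line $\xi/2+\Cb w$, contrary to Lemma~\ref{lem:lines}. So by continuity there is $r_0>0$ with $0<M(r_0)\le t_0$. By Lemma~\ref{lem:doubling} and induction,
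\[
M(s^kr_0)\ge2^{-k}M(r_0)\quad\text{for all } k\ge0 .
\]
Define $N$ by $s^N=1/2$. As $M$ is non-decreasing, $M(r)\ge\frac12M(r_0)(r/r_0)^N$ for $0<r\le r_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Part (1) is Lemma~\ref{lem:lines}. For the other parts we may assume that $\Bb_d\subset\Omega$. Fix $\xi\in\partial\Omega$, take $N$ from Theorem~\ref{thm:growth}, and let
\[
f(\zeta)=\xi+\zeta^mw+O(\abs\zeta^{m+1}),\qquad w\ne0,\quad m=\nu(f),
\]
be any non-constant holomorphic germ through $\xi$. For $\abs\eta\le1$ and small $r>0$, integrating the power series of $f$ term by term gives
\[
\xi+\frac{\eta\, r^m}2\,w=\int_0^{2\pi}f(re^{i\theta})\,\big(1+\Real(\eta e^{-im\theta})\big)\,\frac{d\theta}{2\pi}.
\]
The weight is non-negative and has total mass one. Since $\mu$ is convex, its value at the point on the left is at most $\max_{\abs\zeta=r}\mu(f(\zeta))$. Taking the maximum over $\eta$, and using \eqref{eq:mu} and Theorem~\ref{thm:growth}, we obtain
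\begin{equation}\label{eq:contact}
\max_{\abs\zeta=r}\delta_\Omega(f(\zeta))\ge\max_{\abs\zeta=r}\mu(f(\zeta))-1\ge M_w(r^m/2)\ge 2^{-N}c_w\,r^{mN}
\end{equation}
for all small $r>0$.

In particular, no non-constant holomorphic germ takes all its values in $\partial\Omega$. A subvariety of positive dimension contains such germs at its regular points, so part (2) follows.

If $\partial\Omega$ is smooth, then $\abs\varrho$ is comparable to $\delta_\Omega$ near $\xi$. So \eqref{eq:contact} gives $\nu(\varrho\circ f)\le N\nu(f)$, and the type at $\xi$ is at most $N$. This proves part (3). \qed

\section{Proof of Theorem~\ref{thm:spc}}\label{sec:spc}

One direction is classical, and we quote it as in \cite{BGZ24}. On a bounded strongly pseudoconvex domain with $C^2$ boundary, the Bergman metric is complete and its holomorphic sectional curvature tends to $-4/(d+1)$ uniformly at the boundary \cite{KY96,Kle78}. A constant multiple of this metric has the required property.

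For the other direction we repeat the proof of Lemma~\ref{lem:doubling}, now with $s$ small and with nearly sharp constants. This requires a local form of the Schwarz lemma. It follows from the three circle theorem of G. Liu \cite{Liu16} (see also \cite[Theorem 1.3]{YZ21}), and a proof is included in Appendix~\ref{app:schwarz}.

\begin{lemma}\label{lem:local}
Suppose that $(X,g)$ is a complete K\"ahler manifold and that $H(g)\ge-\kappa^2$, with $\kappa>0$, on the geodesic ball of radius $R$ about $p$. If $f:X\to\Db$ is holomorphic and $f(p)=0$, then
\[
2\abs{df_p(v)}\le\kappa\coth(\kappa R/2)\sqrt{g(v,v)}\quad\text{for all } v\in T_pX.
\]
\end{lemma}

Multiplying $g$ by $c$, we may assume that $\abs{H(g)+1}\le\epsilon$ off a compact set $K$. Put $s:=128^{-1/\alpha}$, so that $\epsilon=s^2/128<1/6$.

\medskip
\noindent\textbf{Step 1: the constants $b$ and $A$.} Write $Q(v)=H(g)(v)\,g(v,v)^2$, with $Q(0)=0$. For $g$-unit vectors $v,w$, the K\"ahler symmetries give the polarization identity
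\[
4B(g)(v,w)=\int_0^{2\pi}Q(v+e^{i\theta}w)\,\frac{d\theta}{2\pi}-Q(v)-Q(w).
\]
The mean over $\theta$ of $g(v+e^{i\theta}w,v+e^{i\theta}w)^2$ is $4+2g(v,w)^2+2g(v,Jw)^2$, which lies in $[4,6]$. So $-4-8\epsilon\le4B(g)\le-2+6\epsilon$ off $K$. Thus the hypotheses of Theorem~\ref{thm:main} hold with $b=1/4$.

Put $A:=\sqrt{1+2\epsilon}$ and $\kappa:=\sqrt{1+\epsilon}$, and choose $R$ with $\kappa\coth(\kappa R/2)\le A$. The closed $R$-neighborhood $K'$ of $K$ for $g$ is compact, by completeness. Let $z\in\Omega\setminus K'$, and let $L$ be complex affine with $\Real L>0$ on $\Omega$. Lemma~\ref{lem:local}, applied to $f=(L-L(z))/(L+\overline{L(z)})$, gives $\abs{dL(v)}\le A\Real L(z)\,\ell(z;v)$. So \eqref{eq:lower} holds off $K'$ with this value of $A$.

\medskip
\noindent\textbf{Step 2: a flat direction.} Suppose for a contradiction that the Levi form at some $\xi\in\partial\Omega$ vanishes on a complex tangent vector $w\ne0$. As $\partial\Omega$ is compact and $C^2$, after a dilation every boundary point lies on the boundary of an open ball of radius $1$ contained in $\Omega\setminus K$. Translate so that the ball for $\xi$ is $\Bb_d$. Then $\norm\xi=1$, $\langle w,\xi\rangle=0$, and the supporting function at $\xi$ is $h(z)=1-\Real\langle z,\xi\rangle$.

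Let $\varrho$ be a $C^{2,\alpha}$ defining function, negative on $\Omega$. The function $\zeta\mapsto\varrho(\xi+\zeta w)$ is non-negative near $0$, and both it and its Laplacian vanish at $0$. Hence its gradient and Hessian vanish at $0$. By Taylor's formula and \eqref{eq:mu}, the function $M=M_w$ satisfies
\begin{equation}\label{eq:flat}
M(r)=O(r^{2+\alpha})\quad\text{as } r\to0.
\end{equation}
By Theorem~\ref{thm:growth}, $M(r)>0$ for all $r>0$.

\medskip
\noindent\textbf{Step 3: the doubling inequality.} Let $t=M(r)$ and let $\varphi$ be as in \eqref{eq:disk}. For small $r$ we have $t<1$, and $\varphi(\Db)$ misses $K'$. Take $z=\varphi(\zeta)$ with $\abs\zeta\le s$, and write $\delta=\delta_\Omega(z)$. Then
\[
\delta\le h(z)=\frac t{1+t}<t.
\]
The point $z$ is at distance $1-\delta$ from the center of the unit ball attached to a nearest boundary point. The line $z+\Cb\xi$ cuts this ball in a disk of radius $\rho\le1$. If $z$ is at distance $\rho'$ from the center of that disk, then
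\[
\rho^2-\rho'^2=1-(1-\delta)^2\ge\delta(2-t).
\]
So \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:depth} give
\[
\frac{1+t}{At}\le\ell(z;\xi)\le\frac{2}{\sqrt{1-\epsilon}\,(2-t)}\cdot\frac{1+t}{t-M(sr)} .
\]
Now $b/(4A^2)\ge1/32$ and $A/\sqrt{1-\epsilon}<1+2\epsilon$, and $t\to0$ as $r\to0$. Hence for all small $r$, Proposition~\ref{prop:osc} gives
\[
1-\frac{M(sr)}{M(r)}\le(1+2\epsilon)(1-s^2)^{1/32}\le1+2\epsilon-\frac{s^2}{32}=1-2s^{2+\alpha}.
\]
Thus the positive quantity $M(r)/r^{2+\alpha}$ at least doubles each time a small $r$ is replaced by $sr$. This contradicts \eqref{eq:flat}. The Levi form, which is semidefinite by convexity, is therefore positive definite. \qed

\appendix

\section{Proof of Lemma~\ref{lem:local}}\label{app:schwarz}

We follow the maximum principle argument of \cite{Liu16}. It suffices to prove the estimate for every larger value of $\kappa$. So, after rescaling $g$, we may assume that $\kappa=1$ and $H(g)>-1$ on the ball. We may also assume that $f\not\equiv0$.

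Let $\rho$ be the distance to $p$ and let $\psi(x):=\log\tanh(x/2)$. Then $\psi'>0$ and $\psi''+\psi'\coth x=0$. For $\theta\in(0,1)$, the function
\[
F:=\log\abs f-\theta\,\psi(\rho)
\]
tends to $-\infty$ at $p$. It therefore attains a finite maximum over $\{\rho\le R\}$ at some point $q\ne p$. We claim that $l:=\rho(q)$ equals $R$.

Suppose that $l<R$. Let $\gamma:[0,l]\to X$ be a minimizing unit speed geodesic from $p$ to $q$, and put $Y=\gamma'(l)$. Let $\Lambda(\tau)$ be the length of the curve
\[
x\mapsto\exp_{\gamma(x)}\Big(\tau\,\frac{\sinh x}{\sinh l}\,J\gamma'(x)\Big),\qquad 0\le x\le l,
\]
which joins $p$ to $\exp_q(\tau JY)$. Since $J\gamma'$ is parallel and normal to $\gamma$, the first and second variation formulas give $\Lambda'(0)=0$ and
\[
\Lambda''(0)=\int_0^l\frac{\cosh^2x-H(g)(\gamma')\sinh^2x}{\sinh^2l}\,dx<\coth l .
\]
For small $\abs\tau$ we have $\rho(\exp_q\tau Y)\le l+\tau$ and $\rho(\exp_q\tau JY)\le\Lambda(\tau)$. So the smooth functions
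\[
\log\abs{f(\exp_q\tau Y)}-\theta\,\psi(l+\tau)\quad\text{and}\quad\log\abs{f(\exp_q\tau JY)}-\theta\,\psi(\Lambda(\tau))
\]
both have a local maximum at $\tau=0$. Add their second derivatives there. The terms involving $f$ cancel, because $\log\abs f$ is pluriharmonic near $q$ and $g$ is K\"ahler. This leaves
\[
0\le\psi''(l)+\psi'(l)\Lambda''(0)<\psi''(l)+\psi'(l)\coth l=0,
\]
a contradiction.

Hence $F\le-\theta\,\psi(R)$ on the ball. Letting $\theta\to1$ gives $\abs f\le\coth(R/2)\tanh(\rho/2)$, and the lemma follows by comparing first order terms at $p$. \qed

\begin{thebibliography}{BGZ24}

\bibitem[Ahl38]{Ahl38} L. V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.

\bibitem[BS92]{BS92} H. P. Boas and E. J. Straube, \emph{On equality of line type and variety type of real hypersurfaces in $\Cb^n$}, J. Geom. Anal. \textbf{2} (1992), 95--98.

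\bibitem[BGZ24]{BGZ24} F. Bracci, H. Gaussier and A. Zimmer, \emph{The geometry of domains with negatively pinched K\"ahler metrics}, J. Differential Geom. \textbf{126} (2024), 909--938; arXiv:1810.11389.

\bibitem[BG26]{BG26} K. Broder and H. Gaussier, \emph{Curvature of hyperbolic complex manifolds}, arXiv:2606.05452.

\bibitem[Dan82]{Dan82} J. P. D'Angelo, \emph{Real hypersurfaces, orders of contact, and applications}, Ann. of Math. \textbf{115} (1982), 615--637.

\bibitem[KY96]{KY96} K.-T. Kim and J. Yu, \emph{Boundary behavior of the Bergman curvature in strictly pseudoconvex polyhedral domains}, Pacific J. Math. \textbf{176} (1996), 141--163.

\bibitem[Kle78]{Kle78} P. F. Klembeck, \emph{K\"ahler metrics of negative curvature, the Bergmann metric near the boundary, and the Kobayashi metric on smooth bounded strictly pseudoconvex sets}, Indiana Univ. Math. J. \textbf{27} (1978), 275--282.

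\bibitem[Liu16]{Liu16} G. Liu, \emph{Three-circle theorem and dimension estimate for holomorphic functions on K\"ahler manifolds}, Duke Math. J. \textbf{165} (2016), 2899--2919; arXiv:1308.0710.

\bibitem[McN92]{McN92} J. D. McNeal, \emph{Convex domains of finite type}, J. Funct. Anal. \textbf{108} (1992), 361--373.

\bibitem[SZ08]{SZ08} H. Seshadri and F. Zheng, \emph{Complex product manifolds cannot be negatively curved}, Asian J. Math. \textbf{12} (2008), 145--149.

\bibitem[Yan76]{Yan76} P. Yang, \emph{On K\"ahler manifolds with negative holomorphic bisectional curvature}, Duke Math. J. \textbf{43} (1976), 871--874.

\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978), 197--203.

\bibitem[YZ21]{YZ21} C. Yu and C. Zhang, \emph{Three circle theorem on almost Hermitian manifolds and applications}, arXiv:2110.12566.

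\bibitem[Zhe94]{Zhe94} F. Zheng, \emph{Curvature characterization of certain bounded domains of holomorphy}, Pacific J. Math. \textbf{163} (1994), 183--188.

\bibitem[Zim19]{Zim19} A. Zimmer, \emph{Characterizing strong pseudoconvexity, obstructions to biholomorphisms, and Lyapunov exponents}, Math. Ann. \textbf{374} (2019), 1811--1844.

\bibitem[Zim22]{Zim22} A. Zimmer, \emph{Subelliptic estimates from Gromov hyperbolicity}, Adv. Math. \textbf{402} (2022), 108334.

\end{thebibliography}

\end{document}
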